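\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ty}[1]{\langle #1\rangle}

\begin{document}
\title{Degrees-of-Freedom of the MISO Broadcast Channel with General Mixed-CSIT: Three or More Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the two-user MISO broadcast channel, Chen and Elia found the degrees-of-freedom (DoF) region when the channel state information at the transmitter (CSIT) consists of exact delayed knowledge and of current estimates whose quality varies from user to user. For more users, de Kerret et al.\ found the sum DoF when all qualities are equal, and Lashgari et al.\ found the three-user region for linear schemes when each estimate is either perfect or absent.

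We here determine the three-user DoF region for arbitrary qualities, with no restriction on the scheme. It follows from a new outer bound for any number $K$ of users, together with new schemes. The bound shows in particular that the linear sum DoF values $9/5$ and $9/4$ of Lashgari et al.\ cannot be exceeded by nonlinear schemes. For every $K$ we also give a necessary and sufficient condition for unequal qualities to yield the same sum DoF as their average, and we find the DoF region when all but one of the estimates are perfect. The full region for $K\ge4$ and arbitrary qualities remains open.
\end{abstract}

\section{Introduction}

The feedback that reaches a multi-antenna transmitter is usually late, imprecise, and better for some users than for others. We study the combined effect of these limitations on the multiple-input single-output (MISO) broadcast channel (BC) with $K\ge2$ single-antenna users and $M\ge K$ transmit antennas. At time $t$, user $k$ receives
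\begin{equation}\label{eq:model}
y_{k,t}=\bm h_{k,t}^\T\bm x_t+z_{k,t},
\end{equation}
where $z_{k,t}$ is unit power AWGN and $\E\|\bm x_t\|^2\le P$. The DoF region is the closure of the set of tuples $d_k=\lim_{P\to\infty}R_k/\log P$ with achievable rates $R_k$.

Maddah-Ali and Tse \cite{MAT} showed that delayed CSIT alone gives a sum DoF of $K/H_K$, where $H_K=1+\frac12+\dots+\frac1K$. With \emph{mixed} CSIT, the transmitter also has an estimate of the current channel of user $k$, with error power $P^{-\alpha_k}$. The two-user problem was solved in \cite{YKGY,GJ} for $\alpha_1=\alpha_2$. Chen and Elia \cite{CE} (see also \cite{HC}, and \cite{CE2} for time-varying qualities) solved it for general exponents, obtaining the region
\begin{equation}\label{eq:two}
0\le d_1,d_2\le1,\qquad 2d_1+d_2\le2+\alpha_1,\qquad d_1+2d_2\le2+\alpha_2 .
\end{equation}

For $K$ users, outer bounds were given in \cite{KYG} for equal exponents and by Chen, Yang and Elia \cite{CYE} for general exponents. With $\bar\alpha$ denoting the average exponent, the latter bound gives
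\begin{equation}\label{eq:sum}
d_1+\dots+d_K\le K\bar\alpha+(1-\bar\alpha)K/H_K .
\end{equation}
The Q-MAT scheme of de Kerret, Gesbert, Zhang and Elia \cite{QMAT} attains \eqref{eq:sum} when all exponents are equal.

Unequal exponents have mainly been studied in the \emph{hybrid} case $\alpha_k\in\{0,1\}$. For three users, Amuru, Tandon and Shamai \cite{ATS} placed the sum DoF in $[9/5,17/9]$ for $\bm\alpha=(1,0,0)$ and in $[9/4,7/3]$ for $\bm\alpha=(1,1,0)$. Lashgari, Tandon and Avestimehr \cite{LTA} found the three-user hybrid regions for \emph{linear} schemes, as well as the linear sum DoF for $\bm\alpha=(1,\dots,1,0)$, and left open the extension of their converse to nonlinear schemes.

\subsection{Notation and conventions}
We write $[K]=\{1,\dots,K\}$, $x^+=\max\{x,0\}$, $\beta_k=1-\alpha_k$, $\bar\beta=1-\bar\alpha$ and $\alpha(J)=\sum_{j\in J}\alpha_j$. Logarithms have base 2. Discrete and differential entropy are $\Ent(\cdot)$ and $h(\cdot)$. For complex arguments, $\fl{\cdot}$ acts on the real and imaginary parts separately. As in the works above, the coherence period is one channel use, and the receivers know all channels and all estimates.

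\section{The $K$-user general mixed-CSIT broadcast channel}

Let $\alpha_1,\dots,\alpha_K\in[0,1]$. We consider Rayleigh fading with
\[
\bm h_{k,t}=\hat{\bm h}_{k,t}+\tilde{\bm h}_{k,t},\qquad
\hat{\bm h}_{k,t}\sim\CN(0,(1-P^{-\alpha_k})\bm I),\qquad
\tilde{\bm h}_{k,t}\sim\CN(0,P^{-\alpha_k}\bm I),
\]
where all estimates $\hat{\bm h}_{k,t}$ and errors $\tilde{\bm h}_{k,t}$ are independent. The input $\bm x_t$ may depend on the independent messages $W_1,\dots,W_K$, on the estimates up to time $t$, and on the channels up to time $t-1$.

The results are stated next. Section~\ref{sec:schemes} gives the schemes, Appendix~\ref{app:ach} proves two lemmas on which they rely, and Appendix~\ref{app:out} contains all converse proofs.

\subsection{DoF region of the three-user MISO BC with general mixed-CSIT}

\begin{theorem}\label{th:three}
For $K=3$ and any $\bm\alpha\in[0,1]^3$, the DoF region consists of the points that satisfy, for every ordering $(i,j,k)$ of the users,
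\begin{subequations}\label{eq:three}
\begin{align}
0\le d_i&\le1,\label{eq:3a}\\
2d_i+d_j&\le2+\alpha_i,\label{eq:3b}\\
6d_i+3d_j+2d_k&\le6+4\alpha_i+\alpha_j,\label{eq:3c}\\
4d_i+2d_j+d_k&\le4+2\alpha_i+\min\{\alpha_i,\alpha_j\}.\label{eq:3d}
\end{align}
\end{subequations}
\end{theorem}

Here \eqref{eq:3a} and \eqref{eq:3b} are the constraints \eqref{eq:two} for each pair of users, and \eqref{eq:3c} is the bound of \cite{CYE}. These do not suffice. For example, when $\bm\alpha=(\frac23,\frac13,0)$ they admit the point $(1,\frac23,\frac7{18})$, while the optimal sum DoF is $2$, attained at $(1,\frac23,\frac13)$. In the hybrid case, \eqref{eq:3d} gives the bounds proved in \cite{LTA} for linear schemes. The sum DoF is thus exactly $9/5$ for $\bm\alpha=(1,0,0)$ and $9/4$ for $\bm\alpha=(1,1,0)$.

\subsection{Results for any number of users}

\begin{theorem}\label{th:outer}
Let $\pi(1),\dots,\pi(m)$ be distinct users. For each $k<m$, let $J_k$ be any nonempty subset of $\{\pi(1),\dots,\pi(k)\}$. Put $\mu_1=1$ and $\mu_{k+1}=\mu_k|J_k|/(|J_k|+1)$. Then every point of the DoF region satisfies
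\begin{equation}\label{eq:outer}
\sum_{k=1}^m\mu_kd_{\pi(k)}\le1+\sum_{k=1}^{m-1}(\mu_k-\mu_{k+1})\,\alpha(J_k).
\end{equation}
\end{theorem}

Taking every $J_k$ as large as possible recovers the bound of \cite{CYE} for $M\ge K$. The other choices allow us to decide exactly when \eqref{eq:sum} is tight.

\begin{theorem}\label{th:sum}
The optimal sum DoF equals $K\bar\alpha+(1-\bar\alpha)K/H_K$ if and only if
\begin{equation}\label{eq:cond}
1-\max_k\alpha_k\ge\frac{H_{K-1}}{H_K}\,(1-\bar\alpha).
\end{equation}
It is then attained only at the point $d_k=\alpha_k+(1-\bar\alpha)/H_K$, $k\in[K]$.
\end{theorem}

Equal exponents satisfy \eqref{eq:cond}, so this contains the result of \cite{QMAT}. For $K=2$ and $\alpha_1\ge\alpha_2$, the condition reads $2\alpha_1-\alpha_2\le1$, which is the threshold between the two cases in \cite{CE}.

\begin{theorem}\label{th:one}
If $\alpha_1=\dots=\alpha_{K-1}=1$, the DoF region consists of the points of $[0,1]^K$ that satisfy
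\begin{equation}\label{eq:one}
d_K+\sum_{k=1}^m2^{-k}d_{\pi(k)}\le1+(1-2^{-m})\alpha_K
\end{equation}
for all $m$ and all distinct $\pi(1),\dots,\pi(m)\in[K-1]$.
\end{theorem}

\section{Design of communication schemes for the general mixed-CSIT MISO BC}\label{sec:schemes}

We describe three schemes $\Xc_1,\Xc_2,\Xc_3$ on a simple linear model. Lemma~\ref{lem:stack} then places them on the power levels of the channel \eqref{eq:model}. We begin with the notation that they share.

\emph{Slots.} A \emph{protocol} is a finite sequence of \emph{slots}, over which each user is to learn finitely many complex data symbols. Some data symbols may be \emph{dummies}, whose values are fixed integer combinations of the true data symbols of other users. A dummy is decoded as an unknown like any other, but does not count towards the rate. A \emph{fresh} symbol is a true data symbol that has not been used before.

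In each slot, every user is either \emph{protected} or \emph{exposed}. The transmitter forms one \emph{packet} $x_k\in\mathbb C$ per user, and user $k$ receives
\[
y_k=x_k\quad\text{if protected},\qquad\qquad y_k=\sum_jG_{kj}x_j+\xi_k\quad\text{if exposed}.
\]
The coefficients $G_{kj}$ become known to everyone after the slot. The term $\xi_k$ is a \emph{disturbance}, which the transmitter learns after the slot. The \emph{ideal point} is the choice $\bm G=\bm I$ in all slots.

\emph{Symbols and forms.} A \emph{$k$-symbol} is a quantity expressed as a linear combination of the data symbols of user $k$, its receptions so far, and the disturbance parts revealed to it (see below). The coefficients are polynomials in the past $G_{ij}$. The \emph{form} of a $k$-symbol is the data part of this expression, at the ideal point. In particular a reception of user $k$ is a $k$-symbol with form zero. For $S\subseteq[K]$, an \emph{$S$-symbol} is a quantity that is a $k$-symbol for every $k\in S$. It has one form for each of these users.

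\emph{Labels.} A \emph{split of type} $S_1|\cdots|S_r$ of $x$ is an identity $x=x^{1}+\dots+x^{r}$ in which the part $x^{m}$ is an $S_m$-symbol, possibly zero. For instance, type $12|3$ has a $\{1,2\}$-symbol and a $3$-symbol as its parts. We write $\ty T$ for the type whose sets are the singletons of $T$.

Each slot has a \emph{label}, which is a nonempty set of types. For every type $S_1|\cdots|S_r$ in the label,
\begin{itemize}
\item every packet of the slot must have a split of this type;
\item every disturbance comes as a sum $\xi_k=\xi_k^{1}+\dots+\xi_k^{r}$, where $\xi_k^{m}$ is revealed to the transmitter and to the users in $S_m$.
\end{itemize}
Consequently an exposed reception $y_k$ has a split of this type, with parts $y_k^{m}=\sum_jG_{kj}x_j^{m}+\xi_k^{m}$. These parts have the same forms as the parts of $x_k$. All identities used by a protocol must hold for all values of the coefficients and of the disturbances.

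\emph{Delivery.} User $k$ is \emph{served} $x_k$ if it is protected and $x_k$ is a $k$-symbol, or if the label contains a one-part type $S$ with $k\in S$. In both cases the value of $y_k$ gives user $k$ a linear equation in its own data, whose data part at the ideal point is the form of $x_k$. A $k$-symbol is \emph{delivered} if its form lies in the span of the forms served to user $k$ during the protocol. The protocol is \emph{complete} if all data symbols are delivered.

\emph{Stacks.} One type \emph{implies} another if each set of the first contains some set of the second. A split of the first type then gives a split of the second, by grouping parts. A \emph{stack} is an arrangement of the $n$ slots of a protocol in $L$ levels, numbered from the bottom, and $n/L$ columns, such that:
\begin{itemize}
\item[(S1)] user $k$ is protected exactly in levels $1,\dots,a_k$, for some integer $0\le a_k\le L\alpha_k$;
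\item[(S2)] within a column, higher slots come later in the protocol;
\item[(S3)] within a column, each type in the label of a slot is implied by some type in the label of each higher slot.
\end{itemize}
Condition (S3) is needed because a power level leaks into all the levels below it.

\begin{lemma}\label{lem:stack}
Suppose that a complete protocol with $n$ slots has a stack, and that user $k$ has $D_k$ true data symbols. Then $(D_1/n,\dots,D_K/n)$ lies in the DoF region.
\end{lemma}

The proof is in Appendix~\ref{app:ach}. To describe a stack, we scale its height to 1, measure \emph{depth} from the top, and count slots and symbols in units of $n$. A horizontal band of height $b$ then holds an amount $b$ of slots, and the amount of true data of a user is its DoF. Condition (S1) says that user $k$ is exposed down to a depth of at least $\beta_k$ and is protected below that depth.

All amounts will be rational, so all counts are integers once $L$ and $n/L$ are sufficiently divisible. Copies of a scheme run in parallel, and slots of the same kind can be ordered at will. When a band holds several kinds of slots, each column of the band receives only one kind.

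\emph{Circuits.} A \emph{circuit} on $T$ is an identity $\sum_{i\in T}s_i=0$ in which $s_i$ is an $i$-symbol. It is delivered if every $s_i$ is. A circuit on $\{i,j\}$ amounts to the $\{i,j\}$-symbol $s_i=-s_j$.

Suppose that a label contains $\ty T$ and that $k\in T$ is exposed. Subtracting $y_k$ from user $k$'s part of the split of $y_k$ gives a circuit on $T$, with the same forms as the parts of $x_k$. We say that user $k$ \emph{closes} this circuit.

Circuits on $[K]$ are produced by \emph{seed slots}. These have label $\{\ty{[K]}\}$, a type implied by every other type. The packet of a protected user is a fresh symbol of its own. The packet of an exposed user is a sum of $K$ fresh symbols, one from each user. Thus each protected user is served one symbol, and each exposed user closes one circuit whose delivery gives every user one symbol.

\subsection{Scheme $\Xc_1$, delivering circuits at a cost of $H_{K-1}$ slots each}

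The scheme of \cite{MAT} spends $H_K$ slots per $K$-tuple of independent symbols. Scheme $\Xc_1$ saves $1/K$ of a slot by using the relation between the symbols. It runs phases $r=K-1,\dots,1$, each modelled on \cite{MAT}, with the $r$-element subsets of $[K]$ in the role of the users. All users are exposed throughout.

Phase $r$ starts from $c_{r+1}$ circuits on each $(r+1)$-set, and reduces their delivery to that of $c_r$ circuits on each $r$-set. Put
\[
n_b=\frac{c_{r+1}}{r\binom{K-1}{b-r}}\quad(r\le b\le K),\qquad\text{so that}\qquad (K-b+r)\,n_b=(b-r)\,n_{b-1}\quad(b>r).
\]
For each set $B$ of size $b>r$ we build a \emph{pool} of quantities. Each has a split of type $\ty T$ for every $r$-set $T\subset B$. For each such $T$, exactly $(b-r)n_{b-1}$ of them are called \emph{active}, and the $\ty T$-parts of the others have form zero.

\subsubsection{Pools with $b=r+1$}
Let $(s_{i,m})_{i\in B}$, $1\le m\le c_{r+1}$, be the circuits on $B$. The pool consists of $n_r$ combinations $\sum_m\sum_{i\in B}\lambda_{i,m}s_{i,m}$ with generic constant coefficients, all active for every $T$. For $T=B\setminus\{\ell\}$, such a combination has a split of type $\ty T$ in which the part of user $i$ is $\sum_m(\lambda_{i,m}-\lambda_{\ell,m})s_{i,m}$.

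For fixed $i$ there are $rn_r=c_{r+1}$ such parts, and their coefficient vectors are generically a basis. It therefore suffices to deliver all these parts.

\subsubsection{Slots of kind $(r,B)$}
We treat the sets $B$ in order of increasing size $b>r$. For each we use $n_b$ slots with label $\{\ty T:T\subset B,\ |T|=r\}$, in which all packets are generic combinations of the pool of $B$. When $r=1$ the packets are $B$-symbols, and we use the one-part type $B$ as the label instead.

Fix an $r$-set $T\subset B$. The users in $T$ and the users outside $B$ have $(K-b+r)n_b$ packets in total, which is the number of quantities active for $T$. By genericity, the $\ty T$-parts of the active quantities are delivered once the $\ty T$-parts of these packets are. The latter are handled as follows.
\begin{itemize}
\item A user in $T$ closes a circuit on $T$, which passes to the next phase. When $r=1$ the user is served its packet, and nothing remains to be done.
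\item The reception of a user $\ell\notin B$ joins the pool of $B\cup\{\ell\}$. For $T\subset B$ it keeps its split and is active. For $T\ni\ell$ it has a trivial split with forms zero, since it is a reception of user $\ell$.
\end{itemize}
A pool with $b\ge r+2$ thus gets $n_{b-1}$ quantities active for $T$ from each $\ell\in B\setminus T$, as required. No user lies outside $B=[K]$, and phase 1 leaves no circuits. Going backwards, all the original circuits are delivered.

\subsubsection{Duration}
Normalize $c_K=1$. We use the standard identity
\begin{equation}\label{eq:binom}
\sum_{j=0}^{a}\binom aj\Big/\binom Nj=\frac{N+1}{N+1-a},\qquad 0\le a\le N .
\end{equation}
It gives $c_r=r\sum_{j\ge1}\binom{K-r}{j}n_{r+j}=\frac{K-r}{r}c_{r+1}$. Hence $c_{r+1}=1/\binom{K-1}{r}$, and $c_{r+1}/r=1/\big((K-1)\binom{K-2}{r-1}\big)$.

Classifying sets by their $r$th smallest element gives $\binom K{r+j}=\sum_m\binom{m-1}{r-1}\binom{K-m}{j}$. With two more uses of \eqref{eq:binom}, the total number of slots is
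\[
\sum_{r=1}^{K-1}\frac{c_{r+1}}{r}\sum_{j=1}^{K-r}\frac{\binom K{r+j}}{\binom{K-1}j}
=\sum_{m=1}^{K-1}\frac{K-m}{m}\cdot\frac1{K-1}\sum_{r=1}^m\frac{\binom{m-1}{r-1}}{\binom{K-2}{r-1}}
=\sum_{m=1}^{K-1}\frac1m=H_{K-1}.
\]
For $K=3$, four circuits take six slots. The first has label $\{1|2,\,1|3,\,2|3\}$. The other five have the one-part labels $12$, $13$, $23$, $123$ and $123$.

\subsubsection{DoF calculation for Theorem~\ref{th:sum}}
Assume \eqref{eq:cond} with $\bm\alpha$ rational, and put $e=\bar\beta/H_K$. Then $eH_{K-1}\le\min_k\beta_k$. Expose user $k$ down to depth $\beta_k$. Fill the top band of height $eH_{K-1}$ with $\Xc_1$, which delivers an amount $e$ of circuits, and fill the rest with seed slots. These produce exactly
\[
\sum_k(\beta_k-eH_{K-1})=Ke(H_K-H_{K-1})=e
\]
circuits. Each column has slots of one kind above seed slots, so (S2) and (S3) hold. Lemma~\ref{lem:stack} gives $d_k=\alpha_k+e$.

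If $\bm\alpha$ is not rational, then $(1-\epsilon)\bm\alpha$ satisfies \eqref{eq:cond} strictly. So $\bm\alpha$ is a limit of rational vectors $\bm\alpha'\le\bm\alpha$ that satisfy \eqref{eq:cond}. A stack for $\bm\alpha'$ is also a stack for $\bm\alpha$, and the DoF region is closed.

\subsection{Scheme $\Xc_2$, delivering circuits while serving user 1 in every slot}

Here $K=3$. The scheme delivers three circuits $(s_i)$, $(s_i')$, $(s_i'')$ and three fresh symbols $w,w',w''$ of user 1, using the six slots of Table~\ref{tab:x2}. Forms are listed in the order of the users and up to sign.

\begin{table}[h]
\caption{Summary of scheme $\Xc_2$.}\label{tab:x2}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Slot&Protected&Label&Packets $(x_1,x_2,x_3)$&Forms served\\ \hline
1&user 1&$\{1|2,\ 1|3\}$&$(w,\ w'+s_2,\ w''+s_3)$&$(w,-,-)$\\
2&none&$\{1,\ 2|3\}$&$(s_1,\ s_1',\ s_1'')$&$(s_1,-,-)$\\
3&user 1&$\{2,\ 12|3\}$&$(A',\ C,\ A+D)$&$(s_1',s_2',-)$\\
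4&user 1&$\{3,\ 13|2\}$&$(B',\ B+D,\ C)$&$(s_1'',-,s_3')$\\
5&none&$\{123\}$&$(E,E,E)$&$(w',s_2,s_3'')$\\
6&none&$\{123\}$&$(F,F,F)$&$(w'',s_2'',s_3)$\\ \hline
\end{tabular}
\end{table}

\subsubsection{Slot 1}
The splits exist because $w'+s_2=(w'-s_1)-s_3$ and $w''+s_3=(w''-s_1)-s_2$. User 2 closes a circuit on $\{1,2\}$, which gives a $\{1,2\}$-symbol $A$ with forms $(w',s_2)$. Likewise user 3 gives a $\{1,3\}$-symbol $B$ with forms $(w'',s_3)$.

\subsubsection{Slot 2}
The splits of type $2|3$ come from the three circuits. The reception $A'=y_2$ is a $\{1,2\}$-symbol with forms $(s_1',0)$, and $B'=y_3$ is a $\{1,3\}$-symbol with forms $(s_1'',0)$. Users 2 and 3 also close circuits on $\{2,3\}$. These give $\{2,3\}$-symbols $C$ and $D$, with forms $(s_2',s_3')$ and $(s_2'',s_3'')$ respectively.

\subsubsection{Slots 3 to 6}
In slot 3, $A$ and $A'$ are $\{1,2\}$-symbols and $C$ and $D$ are $\{2,3\}$-symbols, so both required splits exist. Let $E$ be the $\{1,2\}$-part of $y_3$. It equals $y_3$ minus a $3$-symbol, so it is a $\{1,2,3\}$-symbol, with forms $(w',s_2,s_3'')$.

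Symmetrically, the $\{1,3\}$-part $F$ of $y_2$ in slot 4 is a $\{1,2,3\}$-symbol with forms $(w'',s_2'',s_3)$. Slots 5 and 6 serve $E$ and $F$ to all users. The last column of the table shows that everything is delivered.

\subsection{Scheme $\Xc_3$, with a single exposed user}

This scheme obtains in the present model the performance found in \cite{ATS} for $m=2$ and in \cite{LTA} for general $m$. Only user $K$ is exposed. Users $1,\dots,m$ take part, where $0\le m<K$, and the remaining protected users have zero packets.

There is one slot for each $A\subseteq[m]$, in order of decreasing size, with label $\{\ty{A\cup\{K\}}\}$. Its packets are as follows.
\begin{itemize}
\item For $i\in A$, $x_i$ is a fresh symbol of user $i$.
\item If $A\neq\emptyset$, then $x_K$ is a sum of further fresh symbols, one from each $i\in A$. User $K$ closes a circuit $(s_i^A)$ on $A\cup\{K\}$. If $A=\emptyset$, then $x_K$ is a fresh symbol of user $K$, which is served.
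\item For $i\in[m]\setminus A$, $x_i=s_i^{A\cup\{i\}}$. This is an $i$-symbol, so it is served. Its circuit gives the required split.
\end{itemize}
The protocol is complete. In $2^m$ slots, each of users $1,\dots,m$ gets $2^m$ symbols and user $K$ gets one.

\subsubsection*{DoF calculation for Theorem~\ref{th:one}}
Fill the top band of height $\beta_K$ with $\Xc_3$, and the rest with seed slots in which all users are protected. (For irrational $\alpha_K$, approximate from below.) Users $1,\dots,m$ get DoF 1, user $K$ gets $\alpha_K+2^{-m}\beta_K$, and the others get $\alpha_K$. This settles the case $\beta_K=0$.

For $\beta_K>0$, take a point of the stated region, ordered so that $d_1\ge\dots\ge d_{K-1}$. Put $\theta_0=1$, $\theta_K=0$ and $\theta_k=(d_k-\alpha_K)^+/\beta_K$ for $0<k<K$. Use parameter $m$ for a fraction $\theta_m-\theta_{m+1}$ of the time. Each user $k<K$ gets $\alpha_K+\theta_k\beta_K\ge d_k$. User $K$ gets $1-\sum_{k<K}2^{-k}(d_k-\alpha_K)^+$, which is at least $d_K$ by \eqref{eq:one} applied to the users $k<K$ with $d_k>\alpha_K$.

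\subsection{Combining the schemes to achieve the three-user region}

Every point of \eqref{eq:three} is a limit of rational points that satisfy \eqref{eq:three} for rational vectors $\bm\alpha'\le\bm\alpha$. We may therefore take $\bm d$ and $\bm\alpha$ rational. Put $u_k=1-d_k$ and $e_k=(d_k-\alpha_k)^+$, so that
\begin{equation}\label{eq:eu}
\beta_k\le e_k+u_k\le1 .
\end{equation}
Let $i$ be a user with the largest $e_i$. The next lemma, proved in Appendix~\ref{app:ach}, selects the parameters.

\begin{lemma}\label{lem:par}
There are rationals $p,q,g\ge0$ with $p+q+g=e_i$ and $p\ge e_l$ for $l\neq i$, such that the numbers $v_i=u_i-3g$ and $v_l=u_l-q$ $(l\ne i)$ are nonnegative and, with $V=v_1+v_2+v_3$, satisfy
\begin{gather}
p\le v_l+v_{l'}\ \ (l\ne l'),\qquad 5p\le2V,\qquad 3p\le V+v_l\ \ (\text{all } l),\label{eq:bal}\\
q+4g+\max\{3p/2,\ 2p-\min\nolimits_lv_l\}\le1.\label{eq:height}
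\end{gather}
If $g>0$, then $q=0$, $v_i$ is a largest of the three numbers, and the other two add up to $p$.
\end{lemma}

Rename the users so that $v_1\le v_2\le v_3$, with $i=3$ if $g>0$. Put
\[
a=\min\{3p/2,\ p+v_1\},\qquad b=3p-2a\in[0,p],\qquad \eta=q+a+b+4g .
\]
By \eqref{eq:height}, $\eta\le1$. Put also
\[
\gamma_i=u_i+e_i=q+p+v_i+4g,\qquad\gamma_l=u_l+p=q+p+v_l\quad(l\ne i).
\]
We expose user $l$ down to depth $\min\{\gamma_l,1\}$, which is at least $\beta_l$ by \eqref{eq:eu}. The protocol consists of the following, in this order:
\begin{enumerate}
\item seed slots, in amount $1-\eta$;
\item scheme $\Xc_3$ with $m=2$, on an amount $4g$ of slots;
\item scheme $\Xc_2$, on an amount $b$ of circuits;
\item scheme $\Xc_1$, on an amount $p-b$ of circuits;
\item an amount $q$ of \emph{common} slots with label $\{123\}$. In each, all three packets equal one fresh symbol of user $i$, which the other two users treat as a dummy.
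\end{enumerate}

\subsubsection{The stack}
The slots of $\Xc_1$ and $\Xc_2$ with no protected user amount to $\frac32(p-b)+b=a$. We divide the columns into three equal groups and place the slots as in Table~\ref{tab:stack}. In the band of height $a$, each group takes two of the six slots of $\Xc_1$ and one of the three such slots of $\Xc_2$, so the band is filled exactly.

\begin{table}[h]
\caption{The three-user stack, from top to bottom. Slots of $\Xc_1$ are named by their labels.}\label{tab:stack}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Height&Protected&Group 1&Group 2&Group 3\\ \hline
$q$&none&common&common&common\\ \hline
$a$&none&$\Xc_1$: $\{1|2,1|3,2|3\}$ or $23$&$\Xc_1$: $12$ or $123$&$\Xc_1$: $13$ or $123$\\
&&or $\Xc_2$: slot 2&or $\Xc_2$: slot 5&or $\Xc_2$: slot 6\\ \hline
$b$&1&$\Xc_2$: slot 1&$\Xc_2$: slot 3&$\Xc_2$: slot 4\\ \hline
$3g$&1, 2&$\Xc_3$: $A=\{1\}$&$\Xc_3$: $A=\{2\}$&$\Xc_3$: $A=\emptyset$\\ \hline
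$g$&1, 2&$\Xc_3$: $A=\{1,2\}$&$\Xc_3$: $A=\{1,2\}$&$\Xc_3$: $A=\{1,2\}$\\ \hline
$1-\eta$&as set by the $\gamma_l$&seed&seed&seed\\ \hline
\end{tabular}
\end{table}

For (S1), note first that all $\gamma_l\ge q+a$. If $b>0$, then $\gamma_1=q+a$, and $\gamma_2,\gamma_3\ge q+2p-v_1=q+a+b$ by \eqref{eq:bal}. If $g>0$, then $v_1+v_2=p$ and $q=0$, so $\gamma_1\le\gamma_2=a+b$ and $\gamma_3\ge\eta$. Condition (S2) follows from the order of the protocol.

For (S3), implication is transitive, $123$ implies every type, and every type implies $1|2|3$. It remains to compare the bands of heights $a$, $b$ and $3g$.
\begin{itemize}
\item In group 1, each label in the band of height $a$ implies $1|2$ and $1|3$. These form the label of slot 1, and $1|3$ is the label for $A=\{1\}$.
\item In group 2, type $12$ implies $2$ and $12|3$, and type $2$ implies $2|3$.
\item In group 3, type $13$ implies $3$ and $13|2$, and $3$ is the label for $A=\emptyset$.
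\end{itemize}

\subsubsection{Supply of circuits}
The seed slots provide $\sum_l(\min\{\gamma_l,1\}-\eta)^+$ circuits. For each $l$ we allow another $(\gamma_l-1)^+$ circuits, which need no slot. Each of these consists of fresh symbols of the two other users, and of a dummy of user $l$ equal to minus their sum. Since $\eta\le1$, the total supply is $\sum_l(\gamma_l-\eta)^+$.

If $g=b=0$, the supply is $V-3p/2$. If $g=0<b$, users 2 and 3 contribute $V+v_1-2p$. If $g>0$, user 3 alone contributes $v_3+v_1-p=V+v_1-2p$. In all cases \eqref{eq:bal} shows that the supply is at least $p$. We keep exactly $p$ circuits and set the unused seed packets to zero. The protocol is then complete.

\subsubsection{DoF calculation for Theorem~\ref{th:three}}
Apart from the circuits, user $l$ gets as many symbols as it has protected slots, namely $1-\min\{\gamma_l,1\}$. The circuits bring it at least $p-(\gamma_l-1)^+$ true symbols. User $i$ gets a further $q$ from the common slots and $g$ from $\Xc_3$.

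The total is at least $1-\gamma_l+p=d_l$ for $l\ne i$, and at least $1-\gamma_i+e_i=d_i$ for user $i$. By Lemma~\ref{lem:stack}, the region \eqref{eq:three} is achievable.

\section{Conclusions}

The two-user region of \cite{CE} has been extended to three users with arbitrary CSIT qualities, where one new family of constraints appears. For any number of users, the outer bound of Theorem~\ref{th:outer} gives the sum DoF under \eqref{eq:cond}, and the whole region when only one estimate is imperfect. We have neither proved nor disproved that it gives the region for all exponents when $K\ge4$.

\appendices
\section{Details of achievability proof}\label{app:ach}

\subsection{Proof of Lemma~\ref{lem:stack}}

A column of the stack becomes a channel use, and a level becomes a digit in a large base $Q$. The top digits sent to a user repeat what it overheard in the previous round. This device adapts the auxiliary symbols of \cite{QMAT}.

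Running several copies of the protocol in parallel, and replacing each slot of the stack by a pile of its copies, makes $L$ as large as we wish without changing $D_k/n$. Let $Z=\{k:\alpha_k=0\}$, and fix $\kappa\ge1$ with $\kappa\alpha_k\ge1$ for all $k\notin Z$. Put
\[
Q=\fl{P^{1/(2L+2\kappa)}},\qquad\text{so that}\qquad P^{-\alpha_k/2}\le Q^{-a_k-1}\quad(k\notin Z).
\]
In this proof, $X=O(f)$ means that $X/f$ is bounded in probability as $P\to\infty$, and ``integer'' means Gaussian integer.

\subsubsection{Precoding}
In each channel use, form the $K\times M$ matrix whose $k$th row is $(1-P^{-\alpha_k})^{-1/2}\hat{\bm h}_k^\T$ for $k\notin Z$, and the $k$th unit vector for $k\in Z$. It has rank $K$ almost surely, and its law does not depend on $P$. Let $\bm B$ be its pseudo-inverse.

The transmitter sends $\bm x=\bm B\bm v$, with $\bm v=O(Q^L)$ defined below. It sends zero instead whenever $\|\bm x\|^2$ would exceed $P$. This event has vanishing probability, and we count it as a failure. After a known scaling, user $k$ observes
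\begin{equation}\label{eq:r}
r_k=v_k+Q^{-a_k-1}\sum_j\phi_{kj}v_j+O(1)\quad(k\notin Z),\qquad
r_k=\sum_j\phi_{kj}v_j+O(1)\quad(k\in Z).
\end{equation}
Here the $\phi_{kj}=O(1)$ are functions of the channels and estimates. The rows $(\phi_{kj})_j=\bm h_k^\T\bm B$, $k\in Z$, have a joint density that does not depend on $P$.

\subsubsection{Schedule}
We run $N$ copies of the protocol, called \emph{generations} $1,\dots,N$. The true data symbols are independent and uniform on the $Q^2$ integers with real and imaginary parts in $[0,Q)$. There are $N+n$ rounds, each with one channel use per column.

In round $\rho$, the $\tau$th slot of the protocol is executed for generation $\rho-\tau$. Generations outside $[N]$ have zero packets. The slots of one generation thus occur in successive rounds. By (S2), higher levels of a channel use belong to strictly older generations.

\subsubsection{Signals}
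Fix a channel use, and let $x_{j,s}$ be the packet of user $j$ at level $s$. For $s>a_j$ we define below an integer $\hat y_{j,s}$ that represents its reception. Let $\check y_{j,s}$ be the corresponding integer for the same column in the previous round, taken as zero in the first round and for $j\in Z$. Set
\begin{equation}\label{eq:v}
v_j=\sum_{s\le a_j}Q^{s-1}\fl{x_{j,s}}+\sum_{s>a_j}Q^{s-1}\check y_{j,s}+\sum_{s>a_j}Q^{s-a_j-1}\fl{x_{j,s}} .
\end{equation}
Each summand has the shape $Q^{\sigma-1}w$, where the integer $w$ comes from a slot at level $\sigma$ or higher. We call $(j,\sigma,w)$ a \emph{term}.

Define digit functions by $\Delta_0(z)=\fl z$, $\Delta_i(z)=\fl{Q^iz}-Q\fl{Q^{i-1}z}$ for $i>0$, and $\Delta_i=0$ for $i<0$. They satisfy $\sum_{i=0}^mQ^{m-i}\Delta_i(z)=\fl{Q^mz}$. For $s>a_k$ put, with sums over all terms,
\begin{equation}\label{eq:yhat}
\hat y_{k,s}=\fl{x_{k,s}}+\sum\Delta_{\sigma-1-s}(\phi_{kj}w)\quad(k\notin Z),\qquad
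\hat y_{k,s}=\sum\Delta_{\sigma-s}(\phi_{kj}w)\quad(k\in Z).
\end{equation}
The transmitter can compute these from delayed CSIT. Provided that all $w=O(Q)$, equations \eqref{eq:r}--\eqref{eq:yhat} give, for every $k$,
\begin{equation}\label{eq:rdig}
r_k=\sum_{s\le a_k}Q^{s-1}\fl{x_{k,s}}+\sum_{s>a_k}Q^{s-1}\check y_{k,s}+\sum_{s>a_k}Q^{s-a_k-1}\hat y_{k,s}+O(1).
\end{equation}
Note that for $k\notin Z$, a term with $\sigma\le a_k+1$ leaks only $O(1)$. After the last round, the integers $\hat y_{k,s}$ of that round are sent uncoded, one at a time. This takes at most $Kn$ channel uses.

\subsubsection{The signals obey the slot model}
For $k\notin Z$, take the $k$th row of $\bm G$ to be the $k$th unit vector. For $k\in Z$, the packet $x_{j,s}$ enters $\hat y_{k,s}$ exactly when $s\le a_j$ or $a_j=0$, and it then contributes $\phi_{kj}x_{j,s}+O(1)$. Put $G_{kj}=\phi_{kj}$ for these $j$, which include $j=k$, and $G_{kj}=0$ otherwise.

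In both cases let $\xi_k$ be the sum of the remaining digits in \eqref{eq:yhat}. Then $\hat y_{k,s}$ is within $O(1)$ of $y_k=\sum_jG_{kj}x_{j,s}+\xi_k$. The transmitter uses this exact $y_k$ as the reception in the protocol.

Every $w$ that contributes to $\xi_k$ is a rounded packet of a higher level, or some $\check y_{j,s'}$ with $s'\ge s$. It therefore belongs to an older generation. Let $S_1|\cdots|S_r$ be a type in the label at level $s$. By (S3), or by equality of labels when $s'=s$, we have $w=\sum_m\fl{w^{m}}+\varepsilon$. Here $w^{m}$ is an $S_m$-symbol of that older generation and $\varepsilon=O(1)$ is an integer. Since the floor function is additive up to a bounded integer,
\begin{equation}\label{eq:carry}
\Delta_i(\phi_{kj}w)=\sum_m\Delta_i(\phi_{kj}\fl{w^{m}})+\Delta_i(\phi_{kj}\varepsilon)+c+Qc'
\end{equation}
for bounded integers $c,c'$. Assign the $m$th summand to $\xi_k^{m}$, and the last three terms to $\xi_k^{1}$. Summing over $w$ gives the decomposition of $\xi_k$ required by the label.

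Digits with $i>0$ have magnitude at most $2Q$. By induction over the finitely many rounds, all packets, receptions, disturbances and their parts are $O(Q)$, as was assumed.

\subsubsection{Decoding}
We let user $k$ \emph{guess} a fixed number of integers that are $O(1)$, and account for the guesses at the end. An integer known within $O(1)$ is then known exactly. Also, a sum $\sum_sQ^{s-1}w_s$ of integers $w_s=O(Q)$ determines all the $w_s$: it gives $w_1$ modulo $Q$, hence $w_1$ after a guess, and so on.

A user in $Z$ obtains all its $\hat y_{k,s}$ directly from \eqref{eq:rdig}. Any other user works backwards from the last round. Knowing the $\hat y_{k,s}$ of a round, it subtracts them in \eqref{eq:rdig}. It then obtains its protected packets $\fl{x_{k,s}}$, together with the $\hat y_{k,s}$ of the previous round. Each user thus knows all its receptions in the slot model within $O(1)$.

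The user now treats the generations from the oldest onwards. Suppose that it knows its data and its revealed disturbance parts in all older generations. It can then evaluate every $k$-symbol of those generations within $O(1)$. After guesses it knows $\varepsilon,c,c'$ in \eqref{eq:carry}, and $\fl{w^{m}}$ whenever $k\in S_m$. Hence it knows exactly the disturbance parts revealed to it in the present generation.

If this generation carries data, completeness provides a square system of served equations that is nonsingular at the ideal point. Its determinant is therefore a nonzero polynomial in the random entries of the matrices $\bm G$. The slots lie in distinct channel uses, so these entries have a joint density independent of $P$. The inverse of the system is thus $O(1)$. The user finds its data within $O(1)$, and hence exactly.

\subsubsection{Rates}
Trying all guesses of magnitude at most $\log P$ produces a list whose size is polynomial in $\log P$. It contains the true data with probability tending to one. By Fano's inequality for lists, the mutual information between the true data of user $k$ and its outputs, given the channels and estimates, is $2ND_k\log Q-o(\log P)$.

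Regard the whole transmission as one use of a memoryless BC. Independent random codebooks achieve these mutual informations simultaneously. The transmission takes at most $(N+n)n/L+Kn$ channel uses. Letting $P\to\infty$ and then $N\to\infty$ gives the DoF $\frac{L}{L+\kappa}\cdot\frac{D_k}{n}$. Finally let $L\to\infty$.\hfill$\Box$

\subsection{Proof of Lemma~\ref{lem:par}}

Put $U=u_1+u_2+u_3$. For distinct users $l,l'$ we have
\[
\text{(a) } e_l\le u_l+u_{l'},\qquad
\text{(b) } 4e_l+e_{l'}\le2U,\qquad
\text{(c) } 2e_l+e_{l'}\le U+u_l,\qquad
\text{(d) } 3e_l\le U+u_{l'} .
\]
With $d_l-\alpha_l$ in place of $e_l$, these are \eqref{eq:3b}, \eqref{eq:3c} and the two cases of \eqref{eq:3d}. Taking positive parts clearly preserves (a) and (d). Applying (d) with the smaller $u_{l'}$ gives
\[
\text{(e) } 2e_l\le U,
\]
which proves (b) and (c) when $e_l$ or $e_{l'}$ is zero. Let $j,k$ be the users other than $i$, with $u_j\le u_k$.

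\emph{Case 1: $e_i\le u_j+u_k$.} Take
\[
p=\max\{e_j,\ e_k,\ e_i-u_j,\ 2e_i-u_j-u_k\}\le e_i,\qquad q=e_i-p,\qquad g=0 .
\]
The third entry gives $v_k\ge v_j\ge0$, and the fourth gives $p\le v_j+v_k$. For $l\ne i$, the conditions $p\le v_i+v_l$ and $3p\le V+v_l$ are (a) and (d). The remaining conditions in \eqref{eq:bal} read
\[
4e_i+p\le2U,\qquad 2e_i+p\le U+u_i .
\]
For $p\in\{e_j,e_k\}$ they are (b) and (c). For $p=e_i-u_j$, the first follows by adding (d) and (e), and the second follows from (d). For $p=2e_i-u_j-u_k$, the first follows by adding two instances of (d), and the second is (e).

Condition \eqref{eq:height} requires that $e_i+p/2$, $e_i+p-u_i$ and $2e_i-u_j$ be at most 1. The last is at most $e_i+u_i\le1$, by (a) and \eqref{eq:eu}. The same bound holds for the first two if $p\le2u_i$. If $p>2u_i$, then $p=e_l$ for some $l\ne i$, because (a) bounds the other two entries of the maximum by $2u_i$. In that case
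\[
e_i+p/2\le e_i+p-u_i\le u_l+e_l\le1 .
\]

\emph{Case 2: $e_i>u_j+u_k$.} Take $p=u_j+u_k$, $q=0$ and $g=e_i-p$. By (a), $p\ge e_j,e_k$. By (d),
\[
v_i=u_i-3g\ge2p-u_j\ge3p/2 .
\]
Together with $v_j+v_k=p$, this gives \eqref{eq:bal} and shows that $v_i$ is largest. The left side of \eqref{eq:height} is $4g+2p-u_j\le4g+v_i=g+u_i\le e_i+u_i\le1$.\hfill$\Box$

\section{Proof of outer bound}\label{app:out}

We use the chain of genie-aided receivers of \cite{MAT,CYE}. The new step compares the next receiver of the chain with a freely chosen subset of the earlier ones. This gives an entropic counterpart of the interference decomposition bound of \cite{LTA}.

The comparison rests on the aligned image sets argument of Davoodi and Jafar \cite{DJ}. We apply it to one channel use at a time, where delayed CSIT is of no help, and we include a proof of the version needed.

\subsection{A bound for one channel use}

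\begin{lemma}\label{lem:ais}
Let $(\bm x,V)$ be random, with $\E\|\bm x\|^2\le P$. Let $\bm a,\bm b\in\mathbb C^M$ be functions of $V$ with $\E\|\bm a\|^2,\E\|\bm b\|^2\le M$. For $\alpha\in[0,1]$, let $\bm g\sim\CN(0,P^{-\alpha}\bm I)$ and $z\sim\CN(0,1)$ be independent of each other and of $(\bm x,V)$. Then
\[
h(\bm a^\T\bm x+z\mid V)\le h\big((\bm b+\bm g)^\T\bm x+z\mid V,\bm g\big)+\alpha\log P+O(\log\log P),
\]
where the implied constant depends only on $M$.
\end{lemma}

\begin{IEEEproof}
For any $(s,V')$ independent of $z$, we have
\[
I(s;s+z\mid V')-\log\tfrac32\le\Ent(\fl s\mid V')\le I(s;s+z\mid V')+\Ent(\fl{s+z}-\fl s).
\]
The first inequality holds because $s$ has variance at most $1/2$ given $(\fl s,V')$. The last entropy is bounded, since its argument is a Gaussian integer with bounded second moment. So, with $A=\fl{\bm a^\T\bm x}$ and $B=\fl{(\bm b+\bm g)^\T\bm x}$, it suffices to compare $\Ent(A|V)$ with $\Ent(B|V,\bm g)$.

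Without changing the joint law, write $\bm x=f(V,A,R)$, where $R$ is uniform on $[0,1]$ and independent of $(V,A,\bm g)$. Then
\begin{equation}\label{eq:ais}
\Ent(A|V)=\Ent(A|V,R,\bm g)\le\Ent(B|V,\bm g)+\Ent(A|B,V,R,\bm g).
\end{equation}
Let $N=\lceil\log(2+|A|)\rceil$. Since $\E|\bm a^\T\bm x|\le\sqrt{MP}$, we have $\E N=O(\log P)$, and hence $\Ent(N)=O(\log\log P)$. Let $\mathcal A$ be the set of Gaussian integers $m$ such that
\[
|m|\le2^N,\qquad\fl{\bm a^\T f(V,m,R)}=m,\qquad\fl{(\bm b+\bm g)^\T f(V,m,R)}=B .
\]
This set contains $A$ and is determined by $(N,B,V,R,\bm g)$. The last term of \eqref{eq:ais} is therefore at most $\Ent(N)+\E\log|\mathcal A|$.

Condition on $(V,R,A)$. Suppose that $m$ meets the first two requirements and that $|m-A|\ge3$. Then $\bm\delta=f(V,m,R)-\bm x$ satisfies $\|\bm a\|\|\bm\delta\|\ge|m-A|/2$. The third requirement forces $|(\bm b+\bm g)^\T\bm\delta|\le\sqrt2$. This has probability at most
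\[
2P^\alpha/\|\bm\delta\|^2\le8\|\bm a\|^2P^\alpha/|m-A|^2 .
\]
Summing over $|m-A|\le2^{N+1}$ gives $\E[\,|\mathcal A|\mid V,R,A]\le C(1+\|\bm a\|^2)NP^\alpha$ for an absolute constant $C$. By Jensen's inequality, $\E\log|\mathcal A|\le\alpha\log P+O(\log\log P)$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:outer}}

Consider codes of length $n$ with vanishing error probability. Let $\Omega$ collect all channel estimates and estimation errors. For $S,T\subseteq[K]$ put
\[
F(T|S)=h(y_T^n\mid W_S,\Omega)-n|T|\log(\pi e)\ge0 .
\]
The power constraint and Fano's inequality give
\begin{equation}\label{eq:fano}
F(\{\ell\}|\emptyset)\le n\log P+O(n),\qquad
F(T|S\cup\{\ell\})\le F(T|S)-nR_\ell+o(n)\quad(\ell\in T\setminus S).
\end{equation}

Fix $\emptyset\ne J\subseteq T$ and $\ell\notin T$, and let $U_t=(W_T,y_{T\cup\{\ell\}}^{t-1},\Omega)$. For $j\in J$, let $V$ consist of $y_{T\setminus\{j\},t}$ and of $U_t$ with $\tilde{\bm h}_{j,t}$ removed. The error $\tilde{\bm h}_{j,t}$ is independent of $(\bm x_t,V)$. Lemma~\ref{lem:ais}, with $\bm a=\bm h_{\ell,t}$, $\bm b=\hat{\bm h}_{j,t}$ and $\bm g=\tilde{\bm h}_{j,t}$, gives
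\[
h(y_{\ell,t}\mid y_{T,t},U_t)\le h(y_{\ell,t}\mid V)\le h(y_{j,t}\mid y_{T\setminus\{j\},t},U_t)+\alpha_j\log P+O(\log\log P).
\]
By the chain rule, and since each output has conditional entropy at least $\log(\pi e)>0$,
\[
\sum_{j\in J}h(y_{j,t}\mid y_{T\setminus\{j\},t},U_t)\le h(y_{T,t}\mid U_t).
\]
Average the previous bound over $j\in J$, add $h(y_{T,t}|U_t)$ to both sides, and sum over $t$. Since $\sum_th(y_{T,t}|U_t)\le h(y_T^n|W_T,\Omega)$, we obtain
\begin{equation}\label{eq:key}
F(T\cup\{\ell\}|T)\le\Big(1+\frac1{|J|}\Big)F(T|T)+n\frac{\alpha(J)}{|J|}\log P+nO(\log\log P).
\end{equation}

Now let $T_k=\{\pi(1),\dots,\pi(k)\}$ and $F_k=F(T_k|T_k)/n$. Note that $\mu_{k+1}(1+1/|J_k|)=\mu_k$. Up to terms $O(\log\log P)$, \eqref{eq:fano} and \eqref{eq:key} give
\[
F_1+R_{\pi(1)}\le\log P,\qquad
\mu_{k+1}(F_{k+1}+R_{\pi(k+1)})\le\mu_kF_k+(\mu_k-\mu_{k+1})\alpha(J_k)\log P .
\]
Adding these inequalities and using $F_m\ge0$ proves \eqref{eq:outer}.\hfill$\Box$

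\subsection{Converse parts of Theorems~\ref{th:three}, \ref{th:sum} and \ref{th:one}}

For Theorem~\ref{th:three}, the cases $m=1$ and $m=2$ of \eqref{eq:outer} give \eqref{eq:3a} and \eqref{eq:3b}. For the sequence $(i,j,k)$, the choice $J_2=\{i,j\}$ gives \eqref{eq:3c}, and the choices $J_2=\{i\}$ and $J_2=\{j\}$ give \eqref{eq:3d}. For Theorem~\ref{th:one}, start the sequence with user $K$ and take every $J_k=\{K\}$.

For Theorem~\ref{th:sum}, the choice $J_k=T_k$ turns \eqref{eq:outer} into
\begin{equation}\label{eq:full}
\sum_{k=1}^m\frac{d_{\pi(k)}-\alpha_{\pi(k)}}{k}\le\frac1m\sum_{k=1}^m\beta_{\pi(k)} .
\end{equation}
Averaging over all permutations, with $m=K$, gives \eqref{eq:sum}. Suppose that a point of the compact DoF region attains \eqref{eq:sum}. Then all these $K!$ inequalities are tight. Exchanging two users shows that $d_k-\alpha_k$ does not depend on $k$, so it equals $e=\bar\beta/H_K$.

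Let user 1 have the largest exponent. We must show that $\beta_1\ge eH_{K-1}$. For $K=2$ this is $d_1\le1$. For $K\ge3$, take $\pi(k)=k$, and let $\delta$ be the slack in \eqref{eq:full} for $m=K-1$, so that
\[
(K-1)\delta=\sum_{k<K}\beta_k-(K-1)eH_{K-1}.
\]
With $m=K$, $J_k=[k]$ for $k\le K-2$ and $J_{K-1}=J$, inequality \eqref{eq:outer} reads
\[
(|J|+1)(K-1)\delta+\alpha(J)-|J|\,d_K\ge0 .
\]
For $J=[K-1]$ this is an equality. Subtracting it from the inequality for $J=\{2,\dots,K-1\}$ gives $d_K-\alpha_1\ge(K-1)\delta$. Since $d_K=1-\beta_K+e$ and $\sum_k\beta_k=KeH_K$, we conclude that
\[
\beta_1\ge KeH_K-(K-1)eH_{K-1}-e=eH_{K-1},
\]
which is \eqref{eq:cond}.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{MAT} M. A. Maddah-Ali and D. Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, pp.~4418--4431, 2012.
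\bibitem{YKGY} S. Yang, M. Kobayashi, D. Gesbert, and X. Yi, ``Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~1, pp.~315--328, 2013.
\bibitem{GJ} T. Gou and S. A. Jafar, ``Optimal use of current and outdated channel state information: Degrees of freedom of the MISO BC with mixed CSIT,'' \emph{IEEE Commun. Lett.}, vol.~16, no.~7, pp.~1084--1087, 2012.
\bibitem{CE} J. Chen and P. Elia, ``Degrees-of-freedom region of the MISO broadcast channel with general mixed-CSIT,'' arXiv:1205.3474, 2012.
\bibitem{HC} C. Hao and B. Clerckx, ``Degrees-of-freedom region of time correlated MISO broadcast channel with perfect delayed CSIT and asymmetric partial current CSIT,'' arXiv:1211.4381, 2012.
\bibitem{CE2} J. Chen and P. Elia, ``Toward the performance vs.\ feedback tradeoff for the two-user MISO broadcast channel,'' arXiv:1306.1751, 2013.
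\bibitem{KYG} P. de Kerret, X. Yi, and D. Gesbert, ``On the degrees of freedom of the $K$-user time correlated broadcast channel with delayed CSIT,'' arXiv:1301.2138, 2013.
\bibitem{CYE} J. Chen, S. Yang, and P. Elia, ``On the fundamental feedback-vs-performance tradeoff over the MISO-BC with imperfect and delayed CSIT,'' arXiv:1302.0806, 2013.
\bibitem{QMAT} P. de Kerret, D. Gesbert, J. Zhang, and P. Elia, ``Optimal DoF of the $K$-user broadcast channel with delayed and imperfect current CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~11, pp.~7056--7066, 2020.
\bibitem{ATS} S. Amuru, R. Tandon, and S. Shamai, ``On the degrees-of-freedom of the 3-user MISO broadcast channel with hybrid CSIT,'' arXiv:1402.4729, 2014.
\bibitem{LTA} S. Lashgari, R. Tandon, and S. Avestimehr, ``MISO broadcast channel with hybrid CSIT: Beyond two users,'' \emph{IEEE Trans. Inf. Theory}, 2016; arXiv:1504.04615.
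\bibitem{DJ} A. Gholami Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541, 2014.
\end{thebibliography}
\end{document}
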